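\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\let\phi=\varphi

\begin{document}
\title{The feasible region of almost all graphs}
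\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(F,x)$ be the largest limiting density of induced copies of a graph $F$ in graphs of edge density $x$. This function bounds the feasible region of $F$ introduced by Liu, Mubayi, and Reiher, and it has been determined for very few graphs.

We determine $I(F,x)$ exactly, for every $x$, for almost every graph $F$. If $F$ has $k$ vertices, then outside an interval of length $O(1/k)$ the function is an explicit multiple of $x^{k/2}$ or $(1-x)^{k/2}$, and on the whole of $[0,1]$ it is the unique solution of a self-similar recursion. For arbitrary graphs $F$ we determine the ratio of $I(F,x)$ to the inducibility of $F$ up to a factor $e^{o(k)}$. Finally, we construct a self-complementary graph whose inducibility is attained on a whole interval of edge densities. This settles three problems of Liu, Mubayi, and Reiher.
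\end{abstract}
\maketitle

\section{Introduction}

\subsection{Feasible regions}
For graphs $F$ and $G$ let $\rho(F,G)$ be the proportion of the $v(F)$-element subsets of $V(G)$ that induce a copy of $F$, and let $\rho(G)=\rho(K_2,G)$. Liu, Mubayi, and Reiher~\cite{LMR} define the \emph{feasible region} $\Omega_{\rm ind}(F)$ as the set of limit points of $(\rho(G),\rho(F,G))$ as $v(G)\to\infty$. They prove that its upper boundary
\[
 I(F,x)=\max\{y\colon (x,y)\in\Omega_{\rm ind}(F)\}
\]
is continuous, and that $\Omega_{\rm ind}(F)=\{(x,y)\colon 0\le y\le I(F,x)\}$ unless $F$ is complete or empty. The maximum of $I(F,x)$ is the \emph{inducibility} $\ind(F)$ of Pippenger and Golumbic~\cite{PG}.

Complete descriptions of $\Omega_{\rm ind}(F)$ are rare. For cliques one follows from the Kruskal--Katona theorem and the clique density theorem~\cite{Re}. The paper~\cite{LMR} settles $K_{1,2}$ and obtains partial results for complete bipartite and almost complete graphs. Jain, Michelen, and Wei~\cite{JMW} showed that binomial random graphs are never optimal when $v(F)\ge3$ and $0<x<1$, and Balogh, Lidick\'y, and Luo~\cite{BLL} found graphs for which $I(F,x)$ has more than one local maximum.

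Here we study large graphs $F$. We obtain an approximate formula valid for all of them, an exact formula valid for almost all of them, and an example showing that the maximum of $I(F,x)$ can be flat. Throughout, $F$ has $k$ vertices, and for $w\in[0,\infty)^k$ we write
\[
 a_F(w)=2\sum_{ij\in E(F)}w_iw_j\,.
\]

\subsection{General results}
The inducibility is unknown even for the path on four vertices. Nevertheless, on an exponential scale the dependence of $I(F,x)$ on $x$ can be computed for every graph. Set
\[
 \sigma(F,x)=\max\Bigl\{k(w_1\cdots w_k)^{1/k}\colon \sum_i w_i\le1,\ a_F(w)\le x,\ a_{\overline F}(w)\le 1-x\Bigr\}\,.
\]
In the variables $\log w_i$ this is a convex optimization problem.

\begin{theorem}\label{thm:all}
For every $\eps>0$ there is $k_0$ such that every graph $F$ on $k\ge k_0$ vertices satisfies
\[
 \biggl|\Bigl(\frac{I(F,x)}{\ind(F)}\Bigr)^{1/k}-\sigma(F,x)\biggr|\le\eps
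 \qquad\text{for all } x\in[\eps,1-\eps]\,.
\]
\end{theorem}

The proof also locates the maxima: all of them lie within $o(1)$ of the edge density of $F$ itself.

\begin{corollary}\label{cor:peak}
Uniformly over all $k$-vertex graphs $F$ and all $x\in[0,1]$ we have
\[
 I(F,x)\le\ind(F)\exp\bigl(-\tfrac12k(x-\rho(F))^2+o(k)\bigr)\,.
\]
\end{corollary}

\subsection{Random graphs}
Iterated blow-ups show that $\ind(F)\ge k!/(k^k-k)$ for every $F$ with $k\ge2$, see~\cite{PG}. Fox, Huang, and Lee~\cite{FHL} announced that equality holds for almost all graphs, and Yuster~\cite{Yu} proved this up to a factor $1+o(1)$. Related exact results concern random Cayley graphs~\cite{FSW} and Paley graphs~\cite{KW}. All these results describe the highest point of the feasible region. To describe the entire boundary we use the following graphs.

\begin{constr}\label{con:main}
For $x\in[0,1]$ let $\cA(x)$ be the set of pairs $(w,\bx)\in[0,1/2]^k\times[0,1]^k$ with
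\[
 a_F(w)+\sum_i w_i^2x_i\le x
 \qquad\text{and}\qquad
 a_{\overline F}(w)+\sum_i w_i^2(1-x_i)\le1-x\,.
\]
The two left sides add up to $(\sum_iw_i)^2$. Given such a pair, substitute for each vertex $i$ of $F$ a graph with $\lfloor w_in\rfloor$ vertices, edge density $x_i+o(1)$, and induced $F$-density $I(F,x_i)+o(1)$. Then add vertices until there are $n$ of them, and add edges at the new vertices until the edge density is $x+o(1)$. The two inequalities guarantee that this is possible.
\end{constr}

Our main result says that for almost every $F$ this construction is optimal at every density. Put
\[
 \lambda(F)=\sup\{k!\,w_1\cdots w_k\colon a_F(w)\le1\}\,.
\]

\begin{theorem}\label{thm:random}
For every $p\in(0,1)$ there is a constant $C$ such that the random graph $F=G(k,p)$ has the following properties with probability tending to $1$ as $k\to\infty$.
\begin{enumerate}[label=\upshape(\alph*)]
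\item The function $I(F,\cdot)$ is the unique bounded function $f\colon[0,1]\to\RR$ satisfying
\begin{equation}\label{eq:rec}
 f(x)=\sup_{(w,\bx)\in\cA(x)}\Bigl(k!\,w_1\cdots w_k+\sum_{i=1}^kw_i^kf(x_i)\Bigr)
 \qquad\text{for all }x\in[0,1]\,.
\end{equation}
\item We have
\[
 I(F,x)=\begin{cases}
 \lambda(F)\,x^{k/2}&\text{if }x\le\rho(F)-C/k,\\
 \lambda(\overline F)\,(1-x)^{k/2}&\text{if }x\ge\rho(F)+C/k.
 \end{cases}
\]
\item The function $I(F,\cdot)$ is nondecreasing on $[0,\rho(F)]$ and nonincreasing on $[\rho(F),1]$. Its maximum is $k!/(k^k-k)$, and it is attained only at $x=\rho(F)$.
\end{enumerate}
\end{theorem}

There are no error terms in these formulae. The right side of~\eqref{eq:rec} is a contraction in the supremum norm with ratio at most $2^{1-k}$, so $I(F,\cdot)$ is obtained by iterating it from $f=0$. The value of the maximum in~(c) is the one found by Fox, Huang, and Lee. Our proof does not use their result.

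We also obtain, for almost all graphs, the solution of the edge inducibility problem posed by Chao, Cohen Antonir, Li, and Yu~\cite{CCLY} and independently by Wang, Zhao, and Lu (see~\cite{CCLY}).

\begin{corollary}\label{cor:edge}
For fixed $p\in(0,1)$ and $F=G(k,p)$ the following holds with probability tending to $1$. Every graph with $e$ edges contains at most $\lambda(F)(2e)^{k/2}/k!$ induced copies of $F$, and this bound is asymptotically sharp as $e\to\infty$.
\end{corollary}

\subsection{Self-complementary graphs}
The paper~\cite{LMR} closes with four general problems on the shape of $I(F,x)$. The one on local maxima was solved in~\cite{BLL}. The others ask whether $I(F,x)$ can have two global maxima (Problem~7.1), whether it can equal $\ind(F)$ on an interval (Problem~7.2), and whether $x=1/2$ is the unique maximizer when $F$ is self-complementary (Problem~7.4). By Theorem~\ref{thm:random}(c) almost all graphs have a unique maximizer, and by Corollary~\ref{cor:peak} the last statement is approximately true. The following result answers all three questions.

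\begin{theorem}\label{thm:flat}
There are infinitely many self-complementary graphs $F$ such that $I(F,x)=\ind(F)$ holds for all $x$ in some interval of positive length.
\end{theorem}

\subsection*{Organization}
Section~\ref{sec:weighted} translates the problem to weighted graphs, and Section~\ref{sec:general} proves the general results. Section~\ref{sec:structure} contains a deterministic structure theorem for extremal graphs, from which we deduce Theorem~\ref{thm:random} in Section~\ref{sec:random} and Theorem~\ref{thm:flat} in Section~\ref{sec:flat}. We end with two open problems.

\section{Weighted graphs}\label{sec:weighted}

A \emph{weighted graph} $G$ is a finite graph, possibly with loops, together with a measure $\mu$ on its vertex set. Its \emph{mass} is $\mu(V(G))$. Sets of ordered pairs are measured by $\mu\otimes\mu$. We write $G(u,v)\in\{0,1\}$ for adjacency and put
\[
 d(v)=\sum_uG(u,v)\mu(u)\,,\qquad a(G)=\sum_v\mu(v)d(v)\,.
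\]
Replacing $G(u,v)$ by $1-G(u,v)$ defines $\bar d(v)$ and $\bar a(G)$. Thus $a(G)+\bar a(G)$ is the square of the mass.

A \emph{copy} of $F$ is a map $\phi\colon V(F)\to V(G)$ with $G(\phi(i),\phi(j))=F(i,j)$ for all $i\ne j$. Its \emph{weight} is $\mu(\phi)=\prod_i\mu(\phi(i))$, and $t(G)$ denotes the total weight of all copies. If $S\subseteq V(F)$ and $s$ is a copy of $F[S]$, we set
\[
 t_s=\sum_{\phi\supseteq s}\ \prod_{i\notin S}\mu(\phi(i))\,,
\]
the sum running over the copies of $F$ that extend $s$. Let $\kappa=k!/|\Aut(F)|$. If $G$ has mass $1$, then $\kappa t(G)$ is the probability that $k$ independent random vertices form a copy of $F$ in some order.

\begin{fact}\label{fact:weighted}
We have $\ind(F)=\kappa\sup\{t(G)\colon G\text{ has mass at most }1\}$ and, for $x\in(0,1)$,
\[
 I(F,x)=\kappa\sup\{t(G)\colon a(G)\le x,\ \bar a(G)\le1-x\}\,.
\]
The inequality ``$\ge$'' holds for $x\in\{0,1\}$ as well.
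\end{fact}

\begin{proof}
For ``$\le$'' give the graphs of an optimal sequence uniform weights of total mass $1-o(1)$. For ``$\ge$'' blow up $G$, turning looped vertices into cliques, and add vertices and edges as in Construction~\ref{con:main}.
\end{proof}

Suppose that $F$ is neither complete nor empty. We call a weighted graph $G$ with $t(G)>0$ \emph{extremal} if every vertex has positive weight and belongs to a copy of $F$, and
\begin{equation}\label{eq:ext}
 t(G')\le t(G)\max\Bigl\{\frac{a(G')}{a(G)},\frac{\bar a(G')}{\bar a(G)}\Bigr\}^{k/2}
\end{equation}
holds for all weighted graphs $G'$ with at most $\max\{v(G),k\}$ vertices. This property is invariant under rescaling the weights.

\begin{fact}\label{fact:ext}
Both suprema in Fact~\ref{fact:weighted} may be restricted to extremal weighted graphs.
\end{fact}

\begin{proof}
For $n\ge k$ take a maximizer among the weighted graphs with at most $n$ vertices. Delete the vertices of weight zero and then those lying in no copy. If some $G'$ violated~\eqref{eq:ext}, then a rescaling of $G'$ would contradict maximality. Now let $n\to\infty$.
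\end{proof}

\section{Proofs of general results}\label{sec:general}

In this section asymptotic notation refers to $k\to\infty$ and is uniform in $F$. We first show that fixing a few vertices of a random copy makes most pairs of the remaining vertices almost independent. This pinning argument is due to Montanari~\cite{Mo} and to Raghavendra and Tan~\cite{RT}.

\begin{lemma}\label{lem:pin}
Let $k$ be large, and let $G$ have positive weights, mass at most $1$, and $t=t(G)\ge k^{-2k}$. Let $X$ be a random copy of $F$, chosen proportionally to its weight. Then there are $S\subseteq V(F)$ with $|S|\le\sqrt k$ and a copy $s$ of $F[S]$ such that $t_s\ge t/3$ and
\begin{equation}\label{eq:pin}
 \sum_{i,j\notin S,\ i\ne j}(\nu_i\otimes\nu_j)\{(u,v)\colon G(u,v)\ne F(i,j)\}\le k^{9/5}\,,
\end{equation}
where $\nu_i$ is the law of $X(i)$ given $X|_S=s$.
\end{lemma}

\begin{proof}
We have $\PP(X|_S=s)=\mu(s)t_s/t$. Let $D(S)=\EE\log(t_{X|_S}/t)$ be the relative entropy of $X|_S$ with respect to the product measure. Then $D(\varnothing)=0$, $D(S)\ge0$, and $D(V(F))\le2k\log k$. Moreover,
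\[
 D(S\cup\{i,j\})-D(S\cup\{i\})-D(S\cup\{j\})+D(S)\ge0\,,
\]
as the left side is the mutual information of $X(i)$ and $X(j)$ given $X|_S$.

Let $D_n$ be the average of $D(S)$ over all $n$-element sets $S$. The differences $D_{n+1}-D_n$ are nonnegative and nondecreasing, so they are at most $4\log k$ for $n\le k/2$. Hence some $n\le\sqrt k$ satisfies $D_{n+2}-2D_{n+1}+D_n=O(k^{-1/2}\log k)$. For some $n$-element set $S$ the conditional mutual information obeys the same bound on average over $i,j\notin S$.

The event in~\eqref{eq:pin} has probability zero under the joint conditional law of $X(i)$ and $X(j)$. By the inequalities of Pinsker and Jensen, the left side of~\eqref{eq:pin} therefore has expectation $O(k^{7/4}\sqrt{\log k})$ for $s=X|_S$. So~\eqref{eq:pin} holds with probability at least $1/2$. Finally, $t_s<t/3$ has probability at most $1/3$, because $\sum_s\mu(s)\le1$.
\end{proof}

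In the situation of Lemma~\ref{lem:pin} write $r=k-|S|$, $\nu=\frac1r\sum_{i\notin S}\nu_i$, and $K=k^{1/20}$. Given another measure $\mu'$ on $V(G)$, let $G'$ be the graph $G$ with weights $\mu'$, where for every $i\in S$ the weight of $s(i)$ is increased by $1/k$. Counting only extensions of $s$ and applying Jensen's inequality, we get
\begin{equation}\label{eq:reweight}
 t(G')\ge k^{-|S|}\,t_s\,\EE\Bigl[\prod_{i\notin S}\frac{\mu'(X(i))}{\mu(X(i))}\Bigm|X|_S=s\Bigr]
 \ge e^{-o(k)}\,t\,\exp\Bigl(r\int\log\frac{\mu'}{\mu}\,d\nu\Bigr)\,.
\end{equation}

\begin{lemma}\label{lem:upper}
If $x\in(0,1)$ and $I(F,x)\ge k^{-k/2}\ind(F)$, then there is $w\in(0,\infty)^k$ such that $\sum_iw_i\le1$, $a_F(w)\le x+o(1)$, $a_{\overline F}(w)\le1-x+o(1)$, and
\[
 I(F,x)\le e^{o(k)}\ind(F)\prod_ikw_i\,.
\]
\end{lemma}

\begin{proof}
Choose $G$ with $a(G)\le x$, $\bar a(G)\le1-x$, and $\kappa t(G)\ge I(F,x)/2$. Since $\ind(F)\ge\kappa k^{-k}$, Lemma~\ref{lem:pin} applies. Put $\Delta=\int\log(\nu/\mu)\,d\nu$. For $\mu'=\nu$ the graph $G'$ has mass at most $1+k^{-1/2}$, so~\eqref{eq:reweight} yields
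\[
 \ind(F)\ge e^{r\Delta-o(k)}I(F,x)\,.
\]

Let $g=\min\{\mu/\nu,K\}$. For $i\notin S$ let $w_i$ be the mass of the measure $g\nu_i/r$, and for $i\in S$ let $w_i=1/k$. These measures add up to at most $\mu$. Hence $\sum_iw_i\le1+o(1)$, and~\eqref{eq:pin} gives
\[
 a_F(w)\le a(G)+K^2k^{9/5}/r^2+o(1)\le x+o(1)\,.
\]
The bound on $a_{\overline F}(w)$ follows in the same way. As $\log g\ge\log(\mu/\nu)-\mu/(K\nu)$, Jensen's inequality shows
\[
 \sum_i\log(kw_i)\ge r\int\log g\,d\nu\ge-r\Delta-r/K\,.
\]
It remains to multiply $w$ by a factor $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $x\in[\eps,1-\eps]$ the vector from Lemma~\ref{lem:upper} satisfies the constraints in the definition of $\sigma(F,x)$ after multiplication by $1-o(1)$. This proves the upper bound on $I(F,x)$, which is trivial when the lemma does not apply.

For the lower bound apply Lemma~\ref{lem:pin} to a weighted graph $G$ of mass $1$ with $\kappa t(G)\ge\ind(F)/2$. Take $w$ attaining $\sigma(F,x)$ and replace each $w_i$ by $\min\{w_i,K/k\}$. This decreases $\sum_i\log w_i$ by at most $k/K$. Let $\mu'=\sum_{i\notin S}w_i\nu_i$. By~\eqref{eq:pin} we have $a(G')\le x+o(1)$ and $\bar a(G')\le1-x+o(1)$.

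The ratio $\mu'(v)/\nu(v)$ is the average of the numbers $rw_i$ with weights $\nu_i(v)/(r\nu(v))$. Using $\int\log(\nu/\mu)\,d\nu\ge0$ and the concavity of the logarithm, we obtain
\[
 r\int\log\frac{\mu'}\mu\,d\nu\ge r\int\log\frac{\mu'}\nu\,d\nu\ge\sum_{i\notin S}\log(rw_i)\ge k\log\sigma(F,x)-o(k)\,.
\]
Now rescale $G'$ by $1-o(1)$ and use~\eqref{eq:reweight} and Fact~\ref{fact:weighted}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:peak}]
By continuity we may assume $x\in(0,1)$, and we may also assume that Lemma~\ref{lem:upper} applies. Put $\theta=\sum_i\max\{1/k-w_i,0\}$. Comparing $w$ with the uniform vector gives $\rho(F)\le x+2\theta+o(1)$ and $1-\rho(F)\le1-x+2\theta+o(1)$. On the other hand, Pinsker's inequality yields $\prod_ikw_i\le e^{-2k\theta^2}$.
\end{proof}

\section{The structure of extremal graphs}\label{sec:structure}

\subsection{Rigid graphs}
Let $B$ be a graph on $[m]$. A map $\psi\colon[m]\to[m]$ \emph{preserves} a pair $\{i,j\}$ if $\psi(i)\ne\psi(j)$ and $B(\psi(i),\psi(j))=B(i,j)$. The following notion is similar to Yuster's strong asymmetry~\cite{Yu}, but it allows automorphisms.

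\begin{definition}
The graph $B$ is \emph{$(\eps,\eta)$-rigid} if it has the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Every vertex has at least $\eps m$ neighbours and at least $\eps m$ non-neighbours. For any two vertices, at least $\eps m$ other vertices are adjacent to exactly one of them.
\item\label{R2} Between any two disjoint sets of at least $\eps m/5$ vertices there are at least $\eta m^2$ edges and at least $\eta m^2$ non-edges.
\item\label{R3} Every map preserving all but at most $\eta m^2$ pairs differs from some automorphism in at most $\eps m/3$ places.
\end{enumerate}
\end{definition}

For the rest of this section $B$ is $(\eps,\eta)$-rigid, and $m$ is large in terms of $\eps$ and $\eta$. Let $Z\subseteq[m]$ be an $\Aut(B)$-invariant set with $|Z|\le16$, possibly empty. Let $F$ arise from $B$ by substituting a three-vertex graph for every vertex in $Z$. We write $\pi\colon V(F)\to[m]$ for the projection and identify each $i\in[m]\setminus Z$ with its preimage. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\eps$ and $\eta$, as do all implied constants.

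Given a map $\tau\colon V(G)\to[m]$, we call the sets $V_i=\tau^{-1}(i)$ \emph{classes}. A pair $(u,v)$ is \emph{wrong} if $\tau(u)\ne\tau(v)$ and $G(u,v)\ne B(\tau(u),\tau(v))$. A copy $\phi$ is \emph{proper} if $\tau\circ\phi=\alpha\circ\pi$ for some $\alpha\in\Aut(B)$. Proper copies contain no wrong pair.

\begin{fact}\label{fact:prime}
A copy containing no wrong pair is proper or lies inside one class.
\end{fact}

\begin{proof}
First, there is no set $M\subseteq[m]$ with $2\le|M|<m$ such that each vertex outside $M$ is adjacent to all or none of $M$. Indeed, \ref{R1} would force both $M$ and its complement to have at least $\eps m$ vertices. Half of the complement would be joined to $M$ in the same way, contrary to~\ref{R2}.

Restrict $\tau\circ\phi$ to a transversal of the fibres of $\pi$. By the previous paragraph the resulting map $[m]\to[m]$ is constant or injective, and in the latter case it is an automorphism. No two such maps differ in exactly one place, so the map does not depend on the transversal.
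\end{proof}

\begin{theorem}\label{thm:structure}
For every extremal weighted graph $G$ of mass $1$ there is a map $\tau\colon V(G)\to[m]$ with the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item We have $c/k\le\mu(V_i)\le C/k$ for all $i\in[m]$.
\item Both vertices of every wrong pair lie in $\bigcup_{i\in Z}V_i$.
\item If the set of wrong pairs has measure $\beta$, then the copies containing a wrong pair have total weight at most $k^{-\sqrt k}\beta\,t(G)$.
\end{enumerate}
\end{theorem}

We fix such a graph $G$ and abbreviate $t=t(G)$, $a=a(G)$, and $\bar a=\bar a(G)$. The proof has four steps. We bound the degrees of $G$ from below, cover almost all copies by approximate blow-ups of $F$, show that these agree with a single partition, and finally remove the wrong pairs.

As in~\cite{Yu}, we start from a small distinguishing set. By~\ref{R1} a random choice gives $O(\log k)$ vertices in $[m]\setminus Z$ on which all vertices of $B$ have distinct neighbourhoods. In particular, $|\Aut(B)|\le k^{O(\log k)}$. Let $S_0$ consist of these vertices and $\pi^{-1}(Z)$. If $S\supseteq S_0$ and $s$ is a copy of $F[S]$, then the sets
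\[
 D_i=\{u\in V(G)\colon G(u,s(j))=F(i,j)\text{ for all }j\in S\}\qquad(i\notin S)
\]
are pairwise disjoint, and every extension of $s$ maps $i$ into $D_i$.

\subsection{Degrees}
Let $t'(v)=\partial t/\partial\mu(v)$, so that $\mu(v)t'(v)=\sum_\phi\mu(\phi)|\phi^{-1}(v)|$.

\begin{lemma}\label{lem:degree}
We have $t\ge(c/k)^k$, and every vertex $v$ satisfies $d(v)\ge c$, $\bar d(v)\ge c$, and $t'(v)=\Theta(kt)$.
\end{lemma}

\begin{proof}
Applying~\eqref{eq:ext} to small changes of $\mu(v)$ in both directions gives
\begin{equation}\label{eq:var}
 k\min\{d(v)/a,\bar d(v)/\bar a\}\le t'(v)/t\le k\max\{d(v)/a,\bar d(v)/\bar a\}\,.
\end{equation}
So the last assertion follows from the bounds on the degrees.

Let $v$ have minimum degree $d$. Then $0<d\le a$, and~\eqref{eq:var} implies $t'(v)\ge td$. For an upper bound on $t'(v)$, fix $i\in V(F)$, put $S=S_0\cup\{i\}$, and let $s$ be a copy of $F[S]$ with $s(i)=v$. The vertex $i$ has $n_1\ge\eps m-|S|$ neighbours $j$ outside $S$, and their sets $D_j$ have total measure at most $d$.

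Call an edge $jj'$ of $F-S$ \emph{thin} if the edges of $G$ in $D_j\times D_{j'}$ have measure at most $a/(\eta m^2)$. Fewer than $\eta m^2$ edges are not thin. Among the non-neighbours of $i$ outside $S$ take a maximal matching of thin edges, say with $n_2$ edges and $n_3$ uncovered vertices. By~\ref{R2} we have $n_3\le\eps m/2$. Since $n_1+2n_2+n_3+|S|=k$ and $(k/n)^n\le e^k$ for all $n$, the AM--GM inequality yields
\[
 t_s\le\Bigl(\frac d{n_1}\Bigr)^{n_1}\Bigl(\frac a{\eta m^2}\Bigr)^{n_2}n_3^{-n_3}
 \le\Bigl(\frac Ck\Bigr)^kd^{n_1}a^{n_2}
 \le\Bigl(\frac Ck\Bigr)^ka^{k/2}d^{(n_1-n_3-|S|)/2}\,,
\]
where the last step uses $d\le a$. Summing over $i$ and integrating over $s$, we conclude that
\[
 td\le t'(v)\le(C/k)^ka^{k/2}d^{\eps k/5}\,.
\]
Thus any bound of the form $t\ge(c/k)^ka^{k/2}$ implies that $d$ is bounded away from $0$. The same holds for the complements of $F$ and $G$.

By this symmetry we may assume $a\le\bar a$. Let $G'$ be $F$ with weights $1/k$. Then~\eqref{eq:ext} gives $t\ge k^{-k}a^{k/2}$. Hence all degrees are at least $c$, and so $a\ge c$ and $t\ge(c/k)^k$. Now the complementary statement applies and bounds $\bar d(v)$ from below for all $v$.
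\end{proof}

\subsection{Boxes}
Put $\delta=k^{-1/2}$ and $\gamma=k^{-2/5}$. Let $S\supseteq S_0$ with $|S|\le2\sqrt k$, and let $s$ be a copy of $F[S]$. We say that $u\in D_i$ \emph{conflicts} with $v\in D_j$ if $i\ne j$ and $G(u,v)\ne F(i,j)$. For $i\notin S$ let $U_i$ consist of those vertices of $D_i$ that conflict with a set of measure at most $\delta$. For $i\in S$ let $U_i=\{s(i)\}$.

The family $(U_i)_{i\in V(F)}$ is the \emph{box} of $s$, and a copy $\phi$ \emph{lies in} it if $\phi(i)\in U_i$ for all $i$. The box is \emph{heavy} if
\[
 \prod_{i\notin S}\mu(U_i)\ge k^{-4\sqrt k}\,t\,.
\]
A copy lying in no heavy box is \emph{stray}. The next lemma uses the container argument of Kleitman and Winston~\cite{KlW}.

\begin{lemma}\label{lem:stray}
If $R$ is a set of one or two vertices of $G$, then the stray copies whose image contains $R$ have total weight at most $k^{-\sqrt k}\,t\prod_{v\in R}\mu(v)$.
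\end{lemma}

\begin{proof}
Given such a copy $\phi$, let $S$ initially consist of $S_0$ and one preimage of each vertex of $R$. As long as some $i$ satisfies $\phi(i)\notin U_i$ in the box of $\phi|_S$, add $i$ to $S$. Each step decreases the measure of $\bigcup_{j\notin S}D_j$ by more than $\delta$, so the process stops within $\sqrt k$ steps. At the end $\phi$ lies in the box of $\phi|_S$, which is therefore not heavy.

There are at most $k^2\cdot k^{2\sqrt k}$ choices for the preimages and the final set $S$. For each choice the possible maps $\phi|_S$ have total weight at most $\prod_{v\in R}\mu(v)$. The lemma follows.
\end{proof}

Extremality forces every heavy box to cover almost all of $G$.

\begin{lemma}\label{lem:heavy}
For every heavy box there is a map $\ell\colon V(G)\to[m]$ with the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item The pairs $(u,v)$ with $\ell(u)=\ell(v)$ or $G(u,v)\ne B(\ell(u),\ell(v))$ have measure at most $\gamma$.
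\item If $i\in V(F)$ and $v\in U_i$, then all $u$ outside a set of measure at most $\gamma$ satisfy $\ell(u)\notin Z$, $u\in U_{\ell(u)}$, and $G(v,u)=B(\pi(i),\ell(u))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\{j\notin S\colon\mu(U_j)\le\delta\}$. This set misses at most $3\sqrt k$ vertices of $F$. Put $\ell=j$ on $U_j$ for $j\in J$. The remaining vertices of $G$ form a set of some measure $\theta$, and there we define $\ell$ arbitrarily. The exceptional sets in (a) and (b) have measure at most $2\theta+2\delta$, so it suffices to bound $\theta$.

Let $G'$ be $F$ with weight $\mu(U_j)$ at $j\in J$ and weight $1/k$ elsewhere. Then $t(G')\ge k^{-7\sqrt k}t$. The bound on the conflicts and Lemma~\ref{lem:degree} give
\[
 a(G')\le a-c\theta+O(\delta)\qquad\text{and}\qquad\bar a(G')\le\bar a-c\theta+O(\delta)\,.
\]
So~\eqref{eq:ext} implies $k^{-7\sqrt k}\le(1-c\theta+O(\delta))^{k/2}$, whence $\theta=O(k^{-1/2}\log k)$.
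\end{proof}

\subsection{The partition}

\begin{lemma}\label{lem:types}
There is a map $\tau\colon V(G)\to[m]$ such that every copy is proper or stray, and every vertex forms wrong pairs with a set of measure at most $\gamma$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:degree} and~\ref{lem:stray}, every vertex belongs to a copy that lies in a heavy box. Fix one heavy box. It satisfies $\sum_{j\notin S}\log(k\mu(U_j))\ge-Ck$, and the positive terms of this sum add up to at most $k$. Hence all but $O(k/\log k)$ indices $j\in[m]$ lie outside $\pi(S)$ and satisfy $\mu(U_j)\ge k^{-1.1}$.

Choose independent random vertices $y_1,\dots,y_m$. For the indices just described let $y_j$ have the law of $\mu$ conditioned on $U_j$, and for the others let it have law $\mu$. These laws add up to at most $2k^{1.1}\mu$. The expected number of pairs with $G(y_i,y_j)\ne B(i,j)$ is at most $k^{2.2}\delta+O(k^2/\log k)=o(k^2)$. Say that a vertex $v$ has \emph{type} $i$ if
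\[
 \sum_{j=1}^m\PP\bigl(G(v,y_j)\ne B(i,j)\bigr)<\eps m/2\,.
\]
By~\ref{R1} no vertex has two types.

Now consider an arbitrary heavy box $(U_i)$ and its map $\ell$. By Lemma~\ref{lem:heavy}(a), the expected number of pairs not preserved by $j\mapsto\ell(y_j)$ is at most $o(k^2)+4k^{2.2}\gamma=o(k^2)$. For $\alpha\in\Aut(B)$ let $N_\alpha$ count the indices $j$ with $\ell(y_j)\ne\alpha(j)$. Markov's inequality and~\ref{R3} show that some $\alpha$ satisfies
\[
 \PP(N_\alpha\le\eps m/3)\ge\frac1{2|\Aut(B)|}\ge k^{-O(\log k)}\,.
\]
Since $N_\alpha$ is a sum of independent indicators, Hoeffding's inequality yields $\EE N_\alpha\le\eps m/3+o(m)$. By Lemma~\ref{lem:heavy}(b), every $v\in U_i$ therefore satisfies
\[
 \sum_{j=1}^m\PP\bigl(G(v,y_j)\ne B(\pi(i),\alpha(j))\bigr)\le\EE N_\alpha+2k^{1.1}\gamma<\eps m/2\,.
\]
In other words, all vertices of $U_i$ have type $\alpha^{-1}(\pi(i))$.

Consequently every vertex $v$ has a type $\tau(v)$, and all copies in heavy boxes are proper. The bound on the wrong pairs at $v$ follows from Lemma~\ref{lem:heavy}(b), applied to a heavy box containing $v$.
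\end{proof}

\subsection{Removing wrong pairs}
Correcting a set of pairs of measure $\beta$ costs a factor $e^{O(k\beta)}$ in~\eqref{eq:ext}. We show that it increases the weight of the proper copies by a much larger factor.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $\tau$ from Lemma~\ref{lem:types}. Copies containing a wrong pair are stray, so (c) follows from Lemma~\ref{lem:stray}. By the same lemma the proper copies have total weight $T\ge t/2$. Let $\Phi$ be a random proper copy, chosen proportionally to its weight. Lemmas~\ref{lem:degree} and~\ref{lem:stray} give
\begin{equation}\label{eq:marginal}
 \EE|\Phi^{-1}(v)|=\Theta(k\mu(v))\qquad\text{for all }v\in V(G)\,.
\end{equation}
Since $|\Phi^{-1}(V_i)|\in\{1,3\}$, summing over $v\in V_i$ proves (a).

For (b), let $\beta_0$ and $\beta_1$ be the measures of the sets of wrong pairs having no vertex, respectively exactly one vertex, in $V_Z=\bigcup_{i\in Z}V_i$. Let $G'$ arise from $G$ by correcting all these pairs. Choose $z_i\in V_i$ for $i\notin Z$ independently and proportionally to the weights. For a map $s\colon\pi^{-1}(Z)\to V_Z$ let $P(s)$ be the probability that no $z_i$ forms a wrong pair with another $z_j$ or with a vertex in the image of $s$.

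Group the proper copies by their automorphism $\alpha$ and their restriction $s$ to $\pi^{-1}(Z)$. Passing from $G$ to $G'$ multiplies the weight of each nonempty group by $1/P(s)$. By Jensen's inequality the proper copies in $G'$ thus have total weight at least $Te^y$, where
\[
 y=\EE\bigl[-\log P(s)\bigr]\qquad\text{for } s=\Phi|_{\pi^{-1}(Z)}\,.
\]
We claim that
\begin{equation}\label{eq:gain}
 y\ge ck^{1.1}(\beta_0+\beta_1)\,.
\end{equation}

Let $r=\lfloor k^{0.1}\rfloor$, and let $i_1,\dots,i_r$ be distinct random indices outside $Z$. By (a), each pair among $z_{i_1},\dots,z_{i_r}$ is wrong with probability $\Theta(\beta_0)$. Given any three of these vertices, the law of a further one is at most $C\mu$. So, by Lemma~\ref{lem:types}, conditionally on one pair being wrong, any other pair is wrong with probability $O(\gamma)$. As $r^2\gamma=o(1)$, the Bonferroni inequality shows that there is a wrong pair with probability at least $cr^2\beta_0$. By averaging, there are $\lfloor(m-|Z|)/r\rfloor$ disjoint $r$-sets of indices whose probabilities of containing a wrong pair add up to at least $ckr\beta_0$. These events are independent, so $-\log P(s)\ge ck^{1.1}\beta_0$ for every $s$.

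For $u\in V_Z$ let $h(u)$ be the measure of the vertices outside $V_Z$ that form a wrong pair with $u$. By (a) we have $P(s)\le e^{-ckh(u)}$ for each $u$ in the image of $s$. Averaging over the at most $48$ vertices of $\pi^{-1}(Z)$ and using~\eqref{eq:marginal}, we get
\[
 y\ge ck^2\sum_{u\in V_Z}\mu(u)h(u)=ck^2\beta_1/2\,.
\]
This proves~\eqref{eq:gain}.

The copies destroyed by the corrections have total weight at most $k^{-\sqrt k}(\beta_0+\beta_1)t$. Hence
\[
 t(G')/t\ge1+\tfrac12(e^y-1)-k^{-\sqrt k}(\beta_0+\beta_1)\ge1+\tfrac13(e^y-1)\ge e^{y/3}\,.
\]
On the other hand, \eqref{eq:ext} and $a,\bar a\ge c$ imply $t(G')/t\le e^{Ck(\beta_0+\beta_1)}$. In view of~\eqref{eq:gain} this forces $\beta_0=\beta_1=0$. All weights are positive, so (b) follows.
\end{proof}

\section{Proofs for random graphs}\label{sec:random}

\subsection{Rigidity}
For later use we allow prescribed symmetries. Let a finite group $\Gamma$ act on a finite set $Z$, and let $\chi\colon\Gamma\to\ZZ_2$ be a homomorphism. Then $\Gamma$ acts on the disjoint union $Z\cup(\Gamma\times[N])$, by left multiplication on the second part. We identify this union with $[m]$ and assume that no $g$ with $\chi(g)=1$ fixes an unordered pair. Choose one pair from each orbit of pairs, and make these pairs edges independently with probability $p$. Extend this to a graph $B$ by the rule
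\[
 B(gi,gj)\equiv B(i,j)+\chi(g)\pmod 2\,.
\]
For trivial $\Gamma$ and empty $Z$ we obtain $G(m,p)$.

\begin{lemma}\label{lem:rigid}
There are $\eps,\eta>0$ such that, with probability tending to $1$ as $N\to\infty$, the graph $B$ is $(\eps,\eta)$-rigid and $\Aut(B)=\ker\chi$.
\end{lemma}

\begin{proof}
Put $q=\min\{p,1-p\}$ and $\eps=q/(2|\Gamma|)$, and let $\eta$ be sufficiently small. Pairs in distinct orbits are independent, and each pair takes either value with probability at least $q$. For distinct vertices $i$ and $j$ there are at least $N-2$ indices $n$ with $i,j\notin\Gamma\times\{n\}$, and the corresponding pairs $\{i,(1,n)\}$ and $\{j,(1,n)\}$ all lie in distinct orbits. Likewise, any two disjoint sets $X$ and $Y$ are joined by at least $|X||Y|/|\Gamma|$ pairs from distinct orbits. So \ref{R1} and~\ref{R2} follow from Chernoff's inequality and union bounds.

For~\ref{R3} fix a map $\psi$. Call a pair \emph{tied} if its image is a pair in the same orbit. Suppose first that at least $\eps m^2/10$ pairs are not tied. If $\psi$ collapses half of them, then it fails to preserve more than $\eta m^2$ pairs. Otherwise choose $\Omega(m^2)$ pairs from distinct orbits that are neither tied nor collapsed. Sending the orbit of each chosen pair to the orbit of its image defines a loopless digraph with outdegrees at most $1$, and such a digraph is $3$-colourable. We can thus keep a third of the chosen pairs so that no image of a kept pair lies in the orbit of a kept pair. Once all other orbits are exposed, the kept pairs fail to be preserved independently, each with probability at least $q$. Hence more than $\eta m^2$ pairs are not preserved with probability $1-e^{-\Omega(m^2)}$. This allows a union bound over all $m^m$ maps.

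Suppose next that fewer than $\eps m^2/10$ pairs are not tied. Only $O(m)$ pairs $\{i,j\}$ meet $Z$ or satisfy $\psi(i)\in\Gamma j$. Every other tied pair lies inside one of the disjoint sets $X_g=\{i\notin Z\colon\psi(i)=gi\}$. Therefore some $g$ has $|X_g|\ge(1-\eps/3)m$. If $\chi(g)=1$, then no pair inside $X_g$ is preserved. This proves~\ref{R3}, with the automorphism taken from $\ker\chi$. By~\ref{R1} distinct automorphisms differ in at least $\eps m$ places, so $\Aut(B)=\ker\chi$.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Lemma~\ref{lem:rigid} we may assume that $F$ is rigid and has no nontrivial automorphism, so that $\kappa=k!$. We apply Theorem~\ref{thm:structure} with $B=F$ and $Z=\varnothing$. Abbreviate $I(x)=I(F,x)$ and $\rho=\rho(F)$. With the constants of Theorem~\ref{thm:structure}(a), let $\cW$ be the convex cone of all $w\in[0,\infty)^k$ such that
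\[
 \frac ck\sum_jw_j\le w_i\le\frac Ck\sum_jw_j\qquad\text{for all }i\,.
\]

\smallskip
(a) Construction~\ref{con:main} shows that $f=I$ satisfies ``$\ge$'' in~\eqref{eq:rec}. For the converse we may assume $x\in(0,1)$, as $I(0)=I(1)=0$. Let $G$ be extremal with $a(G)\le x$ and $\bar a(G)\le1-x$. After rescaling, Theorem~\ref{thm:structure} provides classes $V_1,\dots,V_k$ without wrong pairs. Put $w_i=\mu(V_i)$ and $x_i=a(G[V_i])/w_i^2$. Then $w\in\cW$ and $(w,\bx)\in\cA(x)$, and Facts~\ref{fact:prime} and~\ref{fact:weighted} give
\[
 k!\,t(G)=k!\prod_iw_i+\sum_ik!\,t(G[V_i])\le k!\prod_iw_i+\sum_iw_i^kI(x_i)\,.
\]
By Fact~\ref{fact:ext}, the function $I$ satisfies~\eqref{eq:rec}. Uniqueness follows from $\sum_iw_i^k\le2^{1-k}$.

We have also shown that $I$ satisfies the \emph{restricted recursion}, in which $w$ is required to lie in $\cW$. By continuity the supremum in it is attained.

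\smallskip
(b) Let $\lambda$ be the maximum of $\Lambda(w)=k!\prod_iw_i/a_F(w)^{k/2}$ over $\cW\setminus\{0\}$, attained at a vector $u$ with $\sum_iu_i=1$. Put $\theta=\max_x(I(x)-\lambda x^{k/2})\ge0$. For every $x$ the restricted recursion gives some $(w,\bx)\in\cA(x)$ with
\[
 I(x)\le\lambda a_F(w)^{k/2}+\lambda\sum_i(w_i^2x_i)^{k/2}+\theta/2\le\lambda x^{k/2}+\theta/2\,.
\]
Thus $\theta=0$. Conversely, let $w$ be any positive vector with sum $1$, and let $x\le a_F(w)$. Using the vector $(x/a_F(w))^{1/2}w$ and $\bx=0$ in Construction~\ref{con:main}, where the bound $w_i\le1/2$ plays no role, we get $I(x)\ge\Lambda(w)x^{k/2}$. It follows that $\lambda=\lambda(F)$ and that
\begin{equation}\label{eq:power}
 I(x)\le\lambda(F)x^{k/2}\quad\text{for all }x\in[0,1],\text{ with equality for }x\le a_F(u)\,.
\end{equation}

It remains to estimate $a_F(u)$. By the theorem of F\"uredi and Koml\'os~\cite{FK} we may assume that the adjacency matrix of $F$ differs from the constant matrix with entries $p$ by a matrix of operator norm $O(\sqrt k)$. Write $u_i=(1+\xi_i)/k$ and $\sum_i\xi_i^2=kr^2$. Then $\sum_i\xi_i=0$ and $\xi_i=O(1)$, so
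\[
 a_F(u)=(1-1/k)\rho+O(r/\sqrt k)\,.
\]
Comparing $\Lambda(u)$ with the value of $\Lambda$ at the uniform vector gives
\[
 -O(r/\sqrt k)\le\frac1k\sum_i\log(1+\xi_i)\le-cr^2\,.
\]
Hence $r=O(1/\sqrt k)$ and $a_F(u)=\rho+O(1/k)$. This proves the first case of (b). The second follows from $I(F,x)=I(\overline F,1-x)$.

\smallskip
(c) Call $f\colon[0,1]\to[0,1]$ \emph{unimodal} if it is nondecreasing on $[0,\rho]$ and nonincreasing on $[\rho,1]$. The iterates of the restricted recursion, starting from $0$, increase to $I$. So for the first assertion it suffices to show that one iteration preserves unimodality.

Let $f$ be unimodal, and let $(w,\bx)\in\cA(x)$ with $0\ne w\in\cW$. We deform this pair continuously in three stages. First scale $w$ up until its sum is $1$, then move every $x_i$ to $\rho$, and finally move $w$ along a segment to the uniform vector. The expression maximized in~\eqref{eq:rec} does not decrease in the first two stages. In the third stage its derivative is a positive multiple of
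\begin{multline}\label{eq:deriv}
 k!\prod_iw_i\cdot\sum_i\frac{(1-kw_i)^2}{kw_i}-f(\rho)\,k\sum_i(w_i^{k-1}-k^{1-k})(w_i-1/k)\\
 \ge\bigl(c^k-(C/k)^{k-2}\bigr)\sum_i(1-kw_i)^2\,,
\end{multline}
which is positive until $w$ is uniform. At every moment the densities $x'$ with $(w,\bx)\in\cA(x')$ form a nonempty interval with continuously moving endpoints. It contains $x$ at the start and equals $\{\rho\}$ at the end, so it passes through every point between $x$ and $\rho$. This proves that unimodality is preserved.

Let $M=I(\rho)$ be the maximum of $I$. The uniform vector with all $x_i=\rho$ gives $M\ge k!/k^k+k^{1-k}M$. Now let $x$ be a maximizer of $I$ farthest from $\rho$, and let $(w,\bx)$ be optimal for it in the restricted recursion. By scaling and~\eqref{eq:deriv},
\[
 M\le k!\prod_iw_i+M\sum_iw_i^k\le k!/k^k+k^{1-k}M\,.
\]
So equality holds throughout. Hence $M=k!/(k^k-k)$, every $w_i$ equals $1/k$, and every $x_i$ is a maximizer. But then $x-\rho=k^{-2}\sum_i(x_i-\rho)$, and the choice of $x$ forces $x=\rho$.
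\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
Give uniform weights $1/n$ to an $n$-vertex graph with $e$ edges, and apply Fact~\ref{fact:weighted} and~\eqref{eq:power} with $x=2e/n^2$. Blow-ups of $F$ with part sizes proportional to $u$ show that the bound is asymptotically sharp.
\end{proof}

\section{Proof for self-complementary graphs}\label{sec:flat}

Theorem~\ref{thm:flat} rests on a numerical coincidence. If three coins show heads with probability $3/4$ each, then these and a fourth coin show exactly three heads with probability $27/64$, whatever the bias of the fourth coin. Our coins are random triples of vertices, and $3/4$ is the inducibility of $K_{1,2}$.

\begin{constr}
Let $Z=\ZZ_4\times\ZZ_4$. The sets $\ZZ_4\times\{z\}$ are called \emph{blocks}, and a block is even or odd according to the parity of $z$. Let $\Gamma$ be the group of all permutations of $Z$ of the form
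\[
 (y,z)\mapsto(y+h_z,z+h)\qquad\text{with }h,h_0,\dots,h_3\in\ZZ_4\,,
\]
and let $\chi$ be the parity of $h$. If $\chi(g)=1$, then $g^2$ fixes no vertex of $Z\cup(\Gamma\times[N])$, so $g$ fixes no pair. For large $N$ take $B$ from Lemma~\ref{lem:rigid} with $p=1/2$. In even blocks substitute $\overline{K_3}$ for $(0,z)$ and $K_{1,2}$ for the other three vertices. In odd blocks substitute the complements of these graphs. Call the resulting graph $F$.
\end{constr}

The element $(y,z)\mapsto(y,z+1)$ of $\Gamma$ shows that $F$ is self-complementary.

Let $G$ be an extremal weighted graph of mass $1$. Take the classes $V_i$ and the number $\beta$ from Theorem~\ref{thm:structure}, and put $w_i=\mu(V_i)$. For every $i\in Z$ choose three vertices from $V_i$, all independently and proportionally to the weights. In an even block, call such a triple a \emph{cherry} if it spans $K_{1,2}$, \emph{plain} if it spans $\overline{K_3}$, and \emph{bad} otherwise. In odd blocks we use the same terms for the complement of $G$, and all arguments below are applied to the complement. Let $p_i$, $q_i$, and $b_i$ be the probabilities of these three outcomes, and put $b=\sum_{i\in Z}b_i$.

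Let $\cE$ be the event that every block receives three cherries and one plain triple. Let $P$ be the probability that $\cE$ holds and the chosen vertices contain no wrong pair. Put $P^\star=(27/64)^4$.

\begin{claim}\label{clm:coins}
There is an absolute constant $c>0$ such that $P\le P^\star-c(b+\beta)$.
\end{claim}

\begin{proof}
Let $x_i$ and $\Delta_i$ be the edge and triangle densities of $G[V_i]$, normalized to mass $1$. Counting edges in triples gives $3x_i=(b_i-\Delta_i)+2p_i+3\Delta_i$. By a theorem of Bollob\'as~\cite{Bo}, the triangle density is asymptotically at least the piecewise linear convex function interpolating its values at the Tur\'an graphs. In particular, $\Delta_i\ge\frac43(x_i-\frac12)$. Together these imply
\[
 p_i':=p_i+\tfrac38b_i\le\tfrac34\,.
\]
The multilinear function $\sum_{i=1}^4(1-r_i)\prod_{j\ne i}r_j$ attains its maximum on $[0,3/4]^4$ at a vertex, and this maximum is $27/64$. Since $p_i\le p_i'(1-\frac38b_i)$ and $q_i\le(1-p'_i)(1-\frac38b_i)$, we obtain
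\begin{equation}\label{eq:bad}
 P\le\PP(\cE)\le P^\star\prod_{i\in Z}\bigl(1-\tfrac38b_i\bigr)\le P^\star-cb\,.
\end{equation}

We may now assume $b\le10^{-5}$ and $\PP(\cE)\ge P^\star/2$, since otherwise the claim follows. Then every block satisfies its condition with probability more than $1/5$. Hence it contains three indices with $p_i\ge1/10$, which we call \emph{rich}. A rich index has $x_i\ge\frac23p_i\ge1/15$.

For $u\in V_i$ let $p(u)$, $q(u)$, and $b(u)$ be the probabilities of the three outcomes given that the first vertex of the triple is $u$. Call $u$ \emph{good} if $b(u)\le10^{-4}$. The vertices that are not good have relative measure at most $10^4b_i\le1/10$ in $V_i$.

Suppose that $i$ is rich and $u\in V_i$ is good, and let $\zeta$ be the relative measure of the non-neighbours of $u$ in $V_i$. Edges inside the neighbourhood of $u$ create triangles, so $x_i-2\zeta\le b(u)$ and $\zeta\ge1/31$. Moreover,
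\[
 p(u)\ge x_i-b(u)\qquad\text{and}\qquad q(u)\ge\zeta^2-b(u)\,.
\]
Thus at a rich index both a cherry and a plain triple have probability at least $10^{-4}$, whether or not we condition on a good first vertex. At the fourth index of a block, one of these two outcomes has probability at least $1/3$ under either condition, and the rich indices can complete either outcome. Consequently there is an absolute constant $c_0>0$ such that $\cE$ has probability at least $c_0$ conditionally on any two good first vertices in distinct classes.

Some two classes have relative density of wrong pairs at least $\beta$. Their first vertices are good and form a wrong pair with probability at least $\beta-10^4b$. Hence $P\le P^\star-c_0(\beta-10^4b)$. A suitable convex combination of this inequality and~\eqref{eq:bad} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
The automorphisms of $B$ preserve the parity of the blocks and rotate the four blocks independently. By Theorem~\ref{thm:structure}(b), $k$ random vertices of $G$ therefore form a proper copy in some order with probability $Q(w)P$, where
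\[
 Q(w)=\frac{k!}{6^{16}}\prod_{i\notin Z}w_i\prod_{i\in Z}w_i^3\,.
\]
As $F$ contains both $K_3$ and $\overline{K_3}$, every copy inside a class $V_i$ with $i\in Z$ contains a bad triple. So Fact~\ref{fact:prime} and Theorem~\ref{thm:structure}(c) give
\[
 \kappa t(G)\le Q(w)P+\ind(F)\sum_{i\notin Z}w_i^k+k^3\sum_{i\in Z}w_i^kb_i+k^{-\sqrt k}\beta\,\kappa t(G)\,.
\]
By Theorem~\ref{thm:structure}(a) we have $Q(w)\ge c^k$ and $w_i^k\le(C/k)^k$. In particular, $\kappa t(G)=O(Q(w))$, and the last two terms add up to $o(1)\cdot(b+\beta)Q(w)$. For large $N$, Claim~\ref{clm:coins} thus yields
\[
 \kappa t(G)\le Q(w)P^\star+\ind(F)\sum_{i\notin Z}w_i^k\,.
\]
Fix such an $N$. By Fact~\ref{fact:ext} we can let $\kappa t(G)$ tend to $\ind(F)$. Passing to a subsequence, we find a vector $w$ with positive entries and sum $1$ such that
\begin{equation}\label{eq:flat}
 \ind(F)\le Q(w)P^\star+\ind(F)\sum_{i\notin Z}w_i^k\,.
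\end{equation}

Now fix $x_0$ with $I(F,x_0)=\ind(F)$, and let $\xi\in[0,1/2]$ be arbitrary. Substitute for each vertex $i$ of $B$ a graph on $\lfloor w_in\rfloor$ vertices as follows.
\begin{itemize}
\item For $i\notin Z$ use graphs whose edge and induced $F$-densities tend to $x_0$ and $\ind(F)$.
\item For $i=(0,0)$ use complete bipartite graphs whose edge density tends to $\xi$.
\item For all other $i\in Z$ use balanced complete bipartite graphs in even blocks, and their complements in odd blocks.
\end{itemize}
There are no bad triples and no wrong pairs, and $p_i\to3/4$ for all $i\ne(0,0)$ in $Z$. So the probability of $\cE$ tends to $P^\star$, regardless of $\xi$. The limiting induced $F$-density is thus at least the right side of~\eqref{eq:flat}, and hence it equals $\ind(F)$. The limiting edge density is $x_1+w_{(0,0)}^2\xi$ for some $x_1$ not depending on $\xi$. Therefore $I(F,x)=\ind(F)$ for all $x\in[x_1,x_1+w_{(0,0)}^2/2]$.
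\end{proof}

\section{Concluding remarks}

All our results require $F$ to be large, and they give no information about a specific small graph. Theorem~\ref{thm:structure} also depends on any two vertices of $B$ being distinguished by linearly many others, which fails for sparse graphs.

\begin{problem}
For which $p=p(k)\to0$ does $F=G(k,p)$ still satisfy the recursion~\eqref{eq:rec} with probability tending to $1$?
\end{problem}

By Corollary~\ref{cor:peak} the set of maximizers of $I(F,x)$ has diameter $o(1)$ for every $k$-vertex graph $F$. The proof of Theorem~\ref{thm:flat} shows that this diameter can be $\Omega(k^{-2})$.

\begin{problem}
How large can the diameter of $\{x\colon I(F,x)=\ind(F)\}$ be for a graph $F$ on $k$ vertices?
\end{problem}

\end{document}
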